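# When the scattering fan equals the mutation fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading proved that the cluster scattering fan of an exchange matrix refines its mutation fan, and conjectured when the two are equal. We determine exactly when they are equal, for all skew-symmetrizable matrices. This proves the conjecture for connected matrices and corrects it for disconnected ones. We also prove the conjecture of Plamondon and Yurikusa on the $\mathbf g$-vector fans of $X_6$ and $X_7$.

## 1. Results

Let $B=(b_{ij})_{i,j\in I}$ be a skew-symmetrizable integer matrix. Reading proved that its cluster scattering diagram cuts $\mathbb R^I$ into a complete fan $\operatorname{ScatFan}(B)$, which refines the mutation fan $\mathcal F_B$ [R, Theorems 3.1, 4.10]. He conjectured that the fans coincide exactly when $B$ has rank 2 and finite or affine type, or has rank greater than 2 and finite mutation type [R, Conjecture 4.11].

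The conjecture was known in rank 2 and in finite type [R, §4.2]. Reading and Stella proved it in affine type [RS], and recorded strict refinement in infinite mutation type as an expectation. I know of no further cases.

Call $B$ **tame** if $|b'_{ij}b'_{ji}|\le4$ for all $i,j$ and all $B'$ mutation equivalent to $B$. In rank 2 this means finite or affine type. For connected $B$ of rank at least 3 it means finite mutation type [FST2, Theorem 2.8].

**Theorem A.** *$\operatorname{ScatFan}(B)=\mathcal F_B$ if and only if $B$ is tame. If $B$ is not tame, some wall meets the interior of a full-dimensional cone of $\mathcal F_B$.*

Thus Reading's conjecture holds for connected $B$. Otherwise it must be read componentwise: $\left(\begin{smallmatrix}0&3\\-3&0\end{smallmatrix}\right)\oplus(0)$ has finite mutation type but is not tame.

Let $K(B)$ be the closure of the union of the cluster chambers, which are the $\mathbf g$-vector cones of $B^T$. The main step holds for every $B$.

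**Theorem B.** *Every cone of $\mathcal F_B$ whose relative interior lies in the interior of $K(B)$ is a cone of $\operatorname{ScatFan}(B)$.*

Say that $B$ has **closed type** if its diagram is mutation equivalent to $X_7$, or comes from a surface or orbifold with empty boundary and exactly one puncture.

**Theorem C.** *Let $B$ be connected and tame. Then $K(B)$ is a rational closed half-space if $B$ has closed type, and $K(B)=\mathbb R^I$ otherwise.*

Theorem C was known in finite and affine type [R0, RSp], for surfaces and orbifolds [Y1, Y2], and for $E_{6,7,8}^{(1,1)}$ [PY]. We prove the six remaining cases. Two of them, $X_6$ and $X_7$, form [PY, Conjecture 1.3].

## 2. Preliminaries

Points are row vectors, with standard basis $f_i$. Normals are column vectors, with standard basis $\alpha_i$ (this is $d_ie_i$ in [R]). The pairing is $x\cdot n$. Inequalities are coordinatewise, and $C^+=\{x\ge0\}$. A nonzero vector is **signed** if it is $\ge0$ or $\le0$.

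### Mutation maps

For $\varepsilon=\pm1$, let $E_{k,\varepsilon}$ be the identity matrix with row $k$ replaced by $-f_k+\sum_j[\varepsilon b_{kj}]_+f_j$, as in [NZ]. The mutation map is
$$\eta_k(x)=xE_{k,\varepsilon}\qquad\text{when }\varepsilon x_k\ge0 .$$
Since $E_{k,\varepsilon}^2=1$, normals transform by $n\mapsto E_{k,\varepsilon}n$. This changes only the $k$-th coordinate of $n$, and sends $\alpha_k$ to $-\alpha_k$.

Choose positive integers $d_i$ such that $\Omega=DB$ is skew-symmetric, where $D=\operatorname{diag}(d_i)$. Direct computation gives
$$D\,\mu_k(B)=E_{k,\varepsilon}^T\Omega E_{k,\varepsilon},\qquad E_{k,\varepsilon}E_{k,-\varepsilon}=1+\varepsilon d_k^{-1}\alpha_k\alpha_k^T\Omega. \tag{1}$$
The matrix $E_{k,\varepsilon}$ preserves both $\mathbb Z^I$ and $N=\bigoplus_i\mathbb Z\,\alpha_i/d_i$.

For a sequence $\mathbf k$ of indices, applied from left to right, $\eta_{\mathbf k}$ denotes the composite map. A *$B$-class* is a maximal set on which every coordinate of every $\eta_{\mathbf k}$ has constant sign. The fan $\mathcal F_B$ consists of the closures of the $B$-classes and their faces. Call $p,q$ **compatible** if $(\eta_{\mathbf k}p)_i(\eta_{\mathbf k}q)_i\ge0$ for all $\mathbf k,i$. Points of one cone of $\mathcal F_B$ are compatible.

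### Scattering diagrams

Let $\mathfrak D(B)$ be the cluster scattering diagram, chosen so that it and all its finite truncations have minimal support [R, Proposition 2.8]. Let $\Sigma(B)$ be its support. A point is *general* if it lies on exactly one rational hyperplane. At each general $y\in\Sigma(B)$, the total wall function $f_y$ is not $1$. We use three known facts.

* **(S1)** There are countably many walls, each a rational polyhedral cone of codimension one with signed normal. Hence every convex subset of $\Sigma(B)$ of codimension one has signed normal. All coordinate hyperplanes lie in $\Sigma(B)$ [GHKK, §1].
* **(S2)** The map $\eta_k$ carries $\Sigma(B)$, $\operatorname{ScatFan}(B)$ and $\mathcal F_B$ to the corresponding objects for $\mu_kB$ [R, Theorem 4.2, Corollary 4.4; R0].
* **(S3)** For $J\subseteq I$, let $B_J$ be the principal submatrix and $\pi:\mathbb R^I\to\mathbb R^J$ the projection. The walls of $\mathfrak D(B)$ whose normals are supported on $J$ form a diagram equivalent to $\pi^{-1}\mathfrak D(B_J)$. If $B$ is disconnected, every wall comes in this way from a component.

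Fact (S3) holds because a consistent diagram is determined by its incoming walls [GHKK, Theorem 1.21]; see also [Mu].

The **chambers** are the sets $C_{\mathbf k}=\eta_{\mathbf k}^{-1}(C^+)$. By (S1) and (S2), their interiors miss $\Sigma(B)$ and their boundaries lie in it. So each mutation map is linear on each chamber and sends it into an orthant. Write $\eta_{\mathbf k}(x)=xL_{\mathbf k}$ on $C_{\mathbf k}$. Then $L_{\mathbf k}$ is unimodular and $C_{\mathbf k}$ is simplicial. We call its generators $\eta_{\mathbf k}^{-1}(f_i)$ the **$\mathbf g$-vectors**.

A wall $W\subseteq n^\perp$ **crosses** a segment $[p,q]$ at $x$ if $x\in W\cap[p,q]$ and $(p\cdot n)(q\cdot n)<0$.

**Lemma 1.** *Let $C\in\mathcal F_B$. If no wall crosses a segment in $\operatorname{relint}C$, then $C\in\operatorname{ScatFan}(B)$. If this holds for every $C$, the two fans coincide.*

*Proof.* A *rampart* is the union of the walls in one hyperplane. By [R, Lemma 2.11], if a line leaves a rampart at a point, then some wall through that point is transverse to the line.

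Let $S\subseteq\operatorname{relint}C$ be an open segment. A rampart of a finite truncation meets $S$ in finitely many relatively closed intervals. By hypothesis and the quoted lemma, it contains $S$ or misses $S$. Hence all points of $\operatorname{relint}C$ lie in the same ramparts of $\mathfrak D(B)$.

By the definition of the scattering fan, $C\subseteq C'$ for some $C'\in\operatorname{ScatFan}(B)$. By Reading's refinement theorem, $C'\subseteq C''$ for some $C''\in\mathcal F_B$. Now $C$ is a face of $C''$, hence of $C'$, which proves the first assertion.

If $\mathcal F_B\subseteq\operatorname{ScatFan}(B)$, each scattering cone is contained in a cone of $\mathcal F_B$ and so is a face of it. This proves the second. ∎

## 3. Proof of Theorem B

Fix $\mathbf k=(k_1,\dots,k_\ell)$. A choice of signs $\varepsilon_1,\dots,\varepsilon_\ell$ gives matrices
$$M_s=E_{k_1,\varepsilon_1}\cdots E_{k_s,\varepsilon_s},$$
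each factor being computed from the current exchange matrix. It also gives a **cell**
$$\{x:\varepsilon_s(xM_{s-1})_{k_s}\ge0\text{ for all }s\}.$$
On this cell the first $s$ mutations act by $M_s$. The full-dimensional cells cover $\mathbb R^I$. The hyperplanes occurring in all these inequalities cut $\mathbb R^I$ into finitely many closed **regions**, each contained in one cell.

**Lemma 2.** *Let two regions share a facet $F\subseteq n^\perp$, and let $\eta_{\mathbf k}$ act on them by $M_\ell^+$ and $M_\ell^-$. If $M_\ell^+\ne M_\ell^-$, then $n$ and $(M_\ell^\pm)^{-1}n$ are signed, with opposite signs.*

*Proof.* Take $n$ primitive in $\mathbb Z^I$, with the $+$ region on the side $x\cdot n\ge0$. Put $T=nn^T\Omega$, so that $Tn=0$ and $T^2=0$. We show by induction that
$$M_s^+=(1+c_sT)M_s^-$$
for scalars $c_s$, with $c_0=0$. In particular, $n_s=(M_s^\pm)^{-1}n$ does not depend on the region. Consider step $s$ and put $k=k_s$.

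If $n_{s-1}\ne\pm\alpha_k$, the image of $F$ does not lie in $\alpha_k^\perp$. Both regions then use the same sign, so $c_s=c_{s-1}$.

If $n_{s-1}=\varepsilon\alpha_k$, call the step *special*. The two regions use the signs $\varepsilon$ and $-\varepsilon$. For $M=M_{s-1}^-$ we have $M\alpha_k\alpha_k^T(M^T\Omega M)=TM$. Therefore (1) gives
$$c_s=c_{s-1}+\varepsilon/d_k.$$
The number $d_k$ is the same at all special steps, because it is the largest integer dividing $n$ in the lattice $N$.

Suppose $c_\ell\ne0$. Then some step is special, so some image of $F$ lies in a coordinate hyperplane. By (S1) and (S2), every $n_s$ is signed. Its sign changes exactly at the special steps. The contributions $\varepsilon/d_k$ therefore alternate in sign, and $c_\ell\ne0$ forces their number to be odd. ∎

**Lemma 3.** *The formula $\eta_{\mathbf k}(x)=xL_{\mathbf k}$ holds on the whole cone $C_{\mathbf k}-C^+$.*

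*Proof.* By continuity it suffices to treat $x=m-u$ with generic $m\in\operatorname{int}C_{\mathbf k}$ and $u\in\operatorname{int}C^+$. The segment from $m$ to $x$ passes between regions through facets.

Suppose the linear map first changes at $m-tu\in n^\perp$, where $t>0$. By Lemma 2 we may take $n\ge0$, and then $L_{\mathbf k}^{-1}n\le0$. Since $mL_{\mathbf k}\ge0$,
$$0<t\,u\cdot n=m\cdot n=(mL_{\mathbf k})\cdot(L_{\mathbf k}^{-1}n)\le0,$$
a contradiction. ∎

Call $p$ **approachable** if it is a limit of points of $p+\operatorname{int}C^+$ lying in chambers. Every interior point of $K(B)$ is approachable.

**Proposition 4.** *Let $W\subseteq n^\perp$ be a wall, with $n\ge0$. Let $p,q$ be compatible, with $p\cdot n<0<q\cdot n$. If $p$ is approachable, then $W$ does not meet $[p,q]$.*

*Proof.* Suppose $x\in W\cap[p,q]$. Choose $\mathbf k$ and $m\in C_{\mathbf k}\cap(p+\operatorname{int}C^+)$ with $m\cdot n<0$. By Lemma 3, $\eta_{\mathbf k}$ acts by $L_{\mathbf k}$ on a neighborhood of $p$.

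The full-dimensional cells for $\mathbf k$ containing $x$ cover a neighborhood of $x$. So one of them, say $Q$, meets $W$ in a set of codimension one. Let $M_s$ be its matrices.

We claim that $p,q\in Q$. Suppose they satisfy the first $s-1$ inequalities defining $Q$. Then $(pM_{s-1})_{k_s}$ and $(qM_{s-1})_{k_s}$ do not have opposite signs, by compatibility. The number $(xM_{s-1})_{k_s}$ is a strictly positive combination of them. Hence the $s$-th inequality for $x$ implies it for $p$ and $q$. This proves the claim.

Since $Q$ is convex, full-dimensional and contains $p$, we get $M_\ell=L_{\mathbf k}$. The vector $n_s=M_s^{-1}n$ is normal to the $s$-th image of $Q\cap W$, so it is signed by (S1) and (S2). We have $n_0\ge0$. On the other hand, $n_\ell\le0$, because
$$(mL_{\mathbf k})\cdot n_\ell=m\cdot n<0.$$

Take a step $s$ at which the sign changes. Only the coordinate $k_s$ changes at that step, so $n_{s-1}$ is a multiple of $\alpha_{k_s}$. Then $p\cdot n<0<q\cdot n$ says that $(pM_{s-1})_{k_s}$ and $(qM_{s-1})_{k_s}$ have opposite signs. This contradicts compatibility. ∎

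Suppose a wall crosses a segment in a cone of $\mathcal F_B$ at a point of $\operatorname{int}K(B)$. After shortening the segment, both endpoints are approachable, contradicting Proposition 4. Lemma 1 now proves **Theorem B**. ∎

We will also use the mirror statement. We have $\eta_k^{-B}(x)=-\eta_k^B(-x)$. The proofs in this section use only the properties of the support in (S1) and (S2), so they apply to $-B$ with the walls of $\mathfrak D(B)$ negated. Thus:

> **(∗)** No wall crosses a segment in a cone of $\mathcal F_B$ at a point of $\operatorname{int}K(B)$ or of $-\operatorname{int}K(-B)$.

## 4. Chambers around a face

Fix $J\subseteq I$ and put $\sigma=\operatorname{cone}(f_a:a\notin J)$. For a sequence $\mathbf j$ in $J$, the projection $\pi$ commutes with $\eta_{\mathbf j}$. Also $\eta_{\mathbf j}(x+tf_a)=\eta_{\mathbf j}(x)+tf_a$ for $a\notin J$.

Call these $C_{\mathbf j}$ the **$J$-chambers**. They contain $\sigma$ and project onto the chambers of $B_J$.

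**Lemma 5.** *Let $A,A'$ be $J$-chambers. Every wall meeting $\operatorname{int}A+\operatorname{int}A'$ has normal supported on $J$.*

*Proof.* We use a lowest-degree argument like that of [R, Lemma 2.9]. Recall that crossing a general point $y\in n^\perp$, with $n$ primitive, sends $z^m$ to $z^mf_y^{\pm m\cdot n}$. Here $f_y$ is a power series in the variables $\zeta_i$, with exponents proportional to $n$.

The chambers $A,A'$ are joined by a path through $J$-chambers that crosses only facets containing $\sigma$. These facets have normals supported on $J$. By consistency, every path-ordered product from $A$ to $A'$ multiplies $z^m$ by a series in the $\zeta_j$, $j\in J$.

Suppose a wall with normal not supported on $J$ meets the open set $\operatorname{int}A+\operatorname{int}A'$. Then its relative interior contains the midpoint of a segment from $\operatorname{int}A$ to $\operatorname{int}A'$. After perturbation, it crosses a generic such segment.

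Among the monomials $\zeta^\nu$ occurring in the functions $f_y$ along this segment, with $\nu$ not supported on $J$, choose one of least total degree. It occurs at only one crossing, since the segment meets $\nu^\perp$ once. By minimality, it is not a product of two or more nonconstant monomials from these functions. So for $m=\sum_if_i$, the coefficient of $z^m\zeta^\nu$ in the image of $z^m$ is nonzero. This is a contradiction. ∎

Now let $J=I\setminus\{a\}$ and put $c_{\mathbf j}=L_{\mathbf j}\alpha_a$. This facet normal is signed and has $a$-th coordinate $1$, so $c_{\mathbf j}\ge0$. We have
$$C_{\mathbf j}=\{x:\pi x\in\pi C_{\mathbf j},\ x\cdot c_{\mathbf j}\ge0\}.$$
Moreover,
$$x\cdot c_{\mathbf j}\ge0\quad\text{for every }x\text{ in any }J\text{-chamber}. \tag{2}$$
Indeed, suppose (2) fails at an interior point $x$ of a $J$-chamber. Take a general point $y$ of the facet $C_{\mathbf j}\cap c_{\mathbf j}^\perp$. For small $t>0$ we have $y-tx\in\operatorname{int}C_{\mathbf j}$. Then $y=(y-tx)+tx$ contradicts Lemma 5.

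**Lemma 6.** *Let $J=I\setminus\{a\}$ and assume $K(B_J)=\mathbb R^J$. Suppose $(\eta_{\mathbf j}x)_a\ge c\ge0$ for all sequences $\mathbf j$ in $J$. Then $x\in K(B)$. If $c>0$, then $x\in\operatorname{int}K(B)$.*

*Proof.* Define a convex function on $\mathbb R^J$ by
$$\varphi(y)=\sup_{\mathbf j}\bigl(-(y,0)\cdot c_{\mathbf j}\bigr).$$
By (2), the supremum is attained at $\mathbf j$ when $y\in\pi C_{\mathbf j}$. So $\varphi$ is finite on a dense set, and is therefore finite and continuous everywhere. The closure of the union of the $J$-chambers is the epigraph
$$S=\{x:x_a\ge\varphi(\pi x)\}\subseteq K(B).$$

First suppose $c=0$. Choose $y\ge\pi x$ arbitrarily close to $\pi x$, with $y\in\pi C_{\mathbf j}$ for some $\mathbf j$. Since $(y,t)\in C_{\mathbf j}$ for large $t$, we have $x\in C_{\mathbf j}-C^+$. Lemma 3 gives
$$(y,x_a)\cdot c_{\mathbf j}\ge x\cdot c_{\mathbf j}=(\eta_{\mathbf j}x)_a\ge0.$$
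Thus $(y,x_a)\in C_{\mathbf j}$, and in the limit $x\in S$.

If $c>0$, this argument gives $x-cf_a\in S$, so $x\in\operatorname{int}S$. ∎

Let $Z(B)$ be the set of limits of sequences $x_\nu\in C_{\mathbf k_\nu}$ with $\eta_{\mathbf k_\nu}(x_\nu)\to0$. Equivalently, all coefficients of $x_\nu$ in the $\mathbf g$-vectors of its chamber tend to zero. In particular,
$$Z(B)\subseteq w^\perp\quad\text{if }g\cdot w\text{ is bounded over all }\mathbf g\text{-vectors }g. \tag{3}$$

Consider the following hypothesis.

> **(H)** $K(B'_J)=\mathbb R^J$ for all $B'$ mutation equivalent to $B$ and all $J\subsetneq I$.

**Proposition 7.** *Assume (H), and let $p\in K(B)\setminus Z(B)$. Then $p\in\operatorname{int}K(B)$, and every point compatible with $p$ lies in $K(B)$. In particular, $\partial K(B)\subseteq Z(B)$.*

*Proof.* Write $p=\lim x_\nu$, with each $x_\nu$ in a chamber. Since $p\notin Z(B)$, after passing to a subsequence there is $c>0$ such that some generator $g_\nu$ of that chamber has coefficient at least $c$ in $x_\nu$.

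Each chamber lies in an orthant, so $\|g_\nu\|_1\le\|x_\nu\|_1/c$. The $g_\nu$ are integral, so we may assume that they all equal one vector $g=\eta_{\mathbf k}^{-1}(f_a)$.

Let $\mathbf j$ be any sequence avoiding $a$. The map $\eta_{\mathbf{kj}}$ sends $g$ to $f_a$, and sends the chamber of $x_\nu$ linearly into an orthant. Hence $(\eta_{\mathbf{kj}}x_\nu)_a\ge c$, and so $(\eta_{\mathbf{kj}}p)_a\ge c$. If $q$ is compatible with $p$, it follows that $(\eta_{\mathbf{kj}}q)_a\ge0$. Now apply Lemma 6 to $\mu_{\mathbf k}B$, using $\eta_{\mathbf k}K(B)=K(\mu_{\mathbf k}B)$. ∎

## 5. Theorem A for matrices that are not tame

By (S2) we may assume $|b_{12}b_{21}|>4$. Put $J=\{1,2\}$.

We use the known rank 2 picture [R0, §9; C+, §3; R, §4.2]. The chambers of $B_J$ include the positive and negative quadrants. They accumulate on the two boundary rays of an open sector $\Lambda$ of angle less than $180^\circ$. No chamber meets $\Lambda$, but some wall of $\mathfrak D(B_J)$ does.

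Let $v=\sum_{a\notin J}f_a$, a relative interior point of $\sigma$.

**Lemma 8.** *For every $\mathbf k$ and $k$, all zeros of $x\mapsto(\eta_{\mathbf k}x)_k$ sufficiently close to $v$ lie in $J$-chambers.*

*Proof.* For a $J$-chamber $A$, the cone $\eta_{\mathbf k}A$ has exactly two facets containing $\eta_{\mathbf k}\sigma$. Their inward normals $n_1,n_2$ are signed. Call $A$ *$\mathbf k$-positive* if both are $\ge0$, and *$\mathbf k$-negative* if both are $\le0$.

We first show that both kinds exist for every $\mathbf k$. This is a form of Bongartz completion; compare [CGY]. For the empty sequence, take the chambers over the positive and negative quadrants. Now let $A$ be $\mathbf k$-positive, and append an index $i$.

If neither normal is a multiple of $\alpha_i$, each retains a positive coordinate, so $A$ remains positive. Otherwise, say $n_1=\alpha_i$. Let $A'$ be the $J$-chamber across the corresponding facet. Up to positive scaling, the normals of $\eta_{\mathbf k}A'$ are $-\alpha_i$ and $n_2+t\alpha_i$ for some $t$. After mutation, the first becomes $\alpha_i$, and the second retains a positive coordinate outside $i$. So $A'$ is $\mathbf ki$-positive. The negative case is symmetric.

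We may assume $(\eta_{\mathbf k}v)_k=0$, since otherwise there are no zeros near $v$. As $\eta_{\mathbf k}\sigma$ lies in an orthant, it then lies in $\alpha_k^\perp$.

Let $A$ be $\mathbf k$-positive. Then $\alpha_k$ is a linear combination of $n_1,n_2$. The coefficients weakly have the same sign, because $\eta_{\mathbf k}A$ lies on one side of $\alpha_k^\perp$. Since $n_1,n_2\ge0$, we may therefore take $n_1=\alpha_k$. Similarly, a $\mathbf k$-negative chamber gives normals $-\alpha_k$ and $n_2'\le0$.

Both pairs of normals span the same plane. So modulo $\alpha_k$, the vector $n_2'$ is a negative multiple of $n_2$. Near $\eta_{\mathbf k}v$, the facets of these two cones in $\alpha_k^\perp$ are given by $x\cdot n_2\ge0$ and $x\cdot n_2'\ge0$. Together they cover a neighborhood of $\eta_{\mathbf k}v$ in $\alpha_k^\perp$. ∎

Choose $J$-chambers $A,A'$ whose projections are close enough to the two boundary rays of $\Lambda$ that $\Lambda\subseteq\pi(\operatorname{int}A+\operatorname{int}A')$. Put
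$$U=(\operatorname{int}A+\operatorname{int}A')\cap\pi^{-1}\Lambda.$$
This is an open convex cone with $\pi U=\Lambda$ and $v+U\subseteq U$. By (S3), it meets a wall.

We claim that no coordinate of any $\eta_{\mathbf k}$ vanishes anywhere on $U$. By induction on the length of $\mathbf k$, we may assume that $\eta_{\mathbf k}$ is linear on $U$. Suppose $(\eta_{\mathbf k}x)_k=0$ for some $x\in U$.

The zero set of this coordinate in $U$ is a hyperplane section $U\cap n^\perp$. It lies in $\Sigma(B)$ by (S1) and (S2), so $n$ is supported on $J$ by Lemma 5. Hence $v+tx$ is also a zero, for every $t>0$. By Lemma 8, $v+tx$ lies in a $J$-chamber for small $t$. But its projection lies in $\Lambda$, a contradiction.

Thus $U$ lies in a single $B$-class, whose closure is a full-dimensional cone of $\mathcal F_B$. A wall meets its interior, so it is not a cone of $\operatorname{ScatFan}(B)$. ∎

## 6. Proof of Theorem C

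Matrices with the same diagram are conjugate by a positive diagonal matrix. The corresponding rescaling of coordinates intertwines their mutation maps. We may therefore replace $B$ by any matrix with the same diagram.

By the classification in [FST1, FST2, FST3], a connected tame matrix has one of these types:

1. finite or affine type;
2. surface or orbifold type;
3. $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$ or $F_4^{(*,*)}$;
4. $X_6$ or $X_7$.

Theorem C is proved in [R0, RSp] for case 1 and in [Y1, Y2] for case 2. For the rest we use induction on $|I|$.

Felikson and Tumarkin proved that adjoining a nonzero frozen row to a matrix of closed type always gives an infinite mutation class [FT]. Hence no proper principal submatrix of a connected tame matrix has a component of closed type. Principal submatrices of tame matrices are tame, and $K$ of a direct sum is the product of the $K$'s. The induction hypothesis therefore shows that $B$ satisfies (H). By Proposition 7,
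$$\partial K(B)\subseteq Z(B). \tag{4}$$

We also use the following observation. If $Bw=0$, then $E_{k,+}w=E_{k,-}w$, and this vector lies in $\ker\mu_kB$ by (1). Iterating gives vectors $w_{\mathbf k}\in\ker\mu_{\mathbf k}B$ with
$$\eta_{\mathbf k}(x)\cdot w_{\mathbf k}=x\cdot w. \tag{5}$$
In particular, the values $g\cdot w$ on $\mathbf g$-vectors are exactly the coordinates of the $w_{\mathbf k}$.

### Type $X_7$

Let $Q$ be the quiver with arrows $o\to y_i\Rightarrow z_i\to o$ for $i=1,2,3$, where $\Rightarrow$ is a double arrow. Up to isomorphism, its mutation class consists of $Q$ and $\mu_oQ$, and the latter has no double arrow [DO].

The kernel for $Q$ is spanned by the vector with entry $2$ at $o$ and $1$ elsewhere. The kernel for $\mu_oQ$ is spanned by $(1,\dots,1)$. These vectors were used by Seven [Se].

Let $w$ be this kernel generator for $B$. Each $w_{\mathbf k}$ is a primitive kernel generator sharing six coordinates with its predecessor, so it is positive. Thus
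$$g\cdot w\in\{1,2\}\quad\text{for every }\mathbf g\text{-vector }g. \tag{6}$$
Hence $K(B)\subseteq\{x\cdot w\ge0\}$. By (3) and (4), $\partial K(B)\subseteq w^\perp$. Therefore $K(B)=\{x\cdot w\ge0\}$.

### Type $X_6$

In this paragraph let $B$ be the matrix of $Q$ above, and put $a=z_3$ and $J=I\setminus\{a\}$. Then $B_J$ has type $X_6$. We show that the restriction $w_J$ is bounded on the $\mathbf g$-vectors of $B_J$. Each of these has the form $\pi g$, where $g$ is a generator of a $J$-chamber of $B$.

Quivers of type $X_6$ have maximal green sequences [Mi]. So there is a sequence $\mathbf j$ in $J$ such that $\pi C_{\mathbf j}$ is the negative orthant. On that orthant, $\eta_{\mathbf j}$ acts by $-P$ for a permutation matrix $P$. By (1), $\mu_{\mathbf j}B_J=P^TB_JP$.

The quiver $\mu_{\mathbf j}Q$ thus has a double arrow, and is isomorphic to $Q$. Its center is its only vertex with more than two neighbors, so it is the image of $o$ under the permutation. Hence $(w_{\mathbf j})_J=P^Tw_J$ and $(w_{\mathbf j})_a=1$.

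Apply (2), first to the empty sequence and then to $\mathbf j$:
$$g\cdot w=\pi g\cdot w_J+g_a\ \ge\ \pi g\cdot w_J,$$
$$g\cdot w=(gL_{\mathbf j})\cdot w_{\mathbf j}=-\pi g\cdot w_J+g\cdot c_{\mathbf j}\ \ge\ -\pi g\cdot w_J.$$
By (6), $|\pi g\cdot w_J|\le2$. So $\partial K(B_J)\subseteq w_J^\perp$, by (3) and (4) for $B_J$. Since $K(B_J)$ contains both the positive and negative orthants, it equals $\mathbb R^J$. Density is preserved by mutation, so this settles type $X_6$.

### The types in case 3

We show that $Z(B)$ lies in a countable union of linear subspaces of dimension at most 2. Since $|I|\ge4$, the complement of such a union is connected and dense. Then (4) gives $K(B)=\mathbb R^I$.

First let $B$ have one of the tubular types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. We use the following facts about coherent sheaves on the corresponding tubular weighted projective line, and its cluster category.

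* Tilting sheaves are the cluster-tilting objects. They are connected by mutations, which realize the matrix mutations of $B$ [BKL, BG]. In the cluster category, $E[1]\cong\tau E$.
* A triangle $T_1\to T_0\to E$ with $T_0,T_1\in\operatorname{add}T$ defines $\operatorname{ind}_TE=[T_0]-[T_1]$. Indices change by the maps $\eta_k$ when $T$ is mutated [DK]. So each chamber is generated by the indices of the summands of a tilting sheaf.
* The Euler quadratic form $q$ on $K_0\otimes\mathbb R$ is positive semidefinite, with radical of dimension 2. It equals $1$ on indecomposable rigid sheaves. Indecomposable sheaves are semistable, and $\tau$ preserves slopes [GL, LM].

Let $T'$ be a tilting bundle. Identify $K_0$ with $\mathbb Z^I$ using its summands, and let $E$ be an indecomposable rigid sheaf.

If the slope of $E$ exceeds all slopes of summands of $T'$, then $\operatorname{Ext}^1(T',E)=0$ by Serre duality. Tilting theory gives an exact sequence $0\to T_1\to T_0\to E\to0$ with $T_0,T_1\in\operatorname{add}T'$. Thus $\operatorname{ind}_{T'}E=[E]$.

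If the slope of $E$ is less than all those slopes, there is dually an exact sequence $0\to\tau^{-1}E\to T^0\to T^1\to0$. Thus $\operatorname{ind}_{T'}E=-[\tau^{-1}E]$. In both cases,
$$q(\operatorname{ind}_{T'}E)=1. \tag{7}$$

Now let $x\in Z(B)$, and let $T$ be the initial tilting sheaf. Write
$$x=\lim_\nu\sum_ic_{i\nu}\operatorname{ind}_TE_{i\nu},$$
where $\bigoplus_iE_{i\nu}$ is tilting, $c_{i\nu}\ge0$ and $c_{i\nu}\to0$. Pass to a subsequence on which, for each $i$, the slope of $E_{i\nu}$ converges in $[-\infty,\infty]$.

By twisting a tilting bundle, choose $T'=\mu_{\mathbf k}T$ whose slopes lie in a compact interval containing none of these finitely many limits. Then (7) holds for all $E_{i\nu}$ with $\nu$ large. Since $\eta_{\mathbf k}$ is linear on chambers and $\sqrt q$ is a seminorm,
$$\sqrt{q(\eta_{\mathbf k}x)}\le\lim_\nu\sum_ic_{i\nu}=0.$$
So $\eta_{\mathbf k}x$ lies in a plane depending only on $\mathbf k$. There are countably many $\mathbf k$, and each $\eta_{\mathbf k}$ has finitely many linear pieces. This proves the claim in tubular type.

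Each of the other four diagrams belongs to a matrix $B$ that has an *unfolding* $\widehat B$ of tubular type [FST2, §6]. This means that the indices of $\widehat B$ are partitioned into blocks $I_i$ with the following properties. Each column of the $I_i\times I_j$ block sums to $b_{ij}$, and its entries weakly have the sign of $b_{ij}$. These conditions persist when each $\mu_k$ is matched with the product of the mutations in $I_k$.

Let $\iota$ be the linear embedding that repeats the coordinate $x_i$ on the block $I_i$. The stated conditions show that $\iota$ intertwines $\eta_k$ with the product of the mutation maps in $I_k$. Hence $\iota Z(B)\subseteq Z(\widehat B)$, which proves the claim for $B$. This completes the proof of **Theorem C**. ∎

## 7. Theorem A for tame matrices

By Lemma 1, it suffices to show that no wall crosses a segment in a cone of $\mathcal F_B$. Mutation maps act componentwise, so by (S3) we may assume that $B$ is connected.

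If $K(B)=\mathbb R^I$, apply (∗). Otherwise, by Theorem C, $B$ has closed type and
$$K(B)=\{x\cdot w\ge0\}$$
for a primitive integer vector $w\ge0$. As in Section 6, $B$ satisfies (H).

We first show that $Bw=0$. Fix $k$. The vector $w$ is not a multiple of $\alpha_k$, because there are chambers on both sides of $\alpha_k^\perp$. By Theorem C, $\eta_k(w^\perp)=\partial K(\mu_kB)$ is a hyperplane. So $E_{k,+}w$ and $E_{k,-}w$ are proportional. They agree, and are not zero, outside coordinate $k$. Hence they are equal, which says $(Bw)_k=0$.

By (5), $w_{\mathbf k}$ is the primitive inward normal of $K(\mu_{\mathbf k}B)$. This has two consequences.

* The mutation class is finite, so there are only finitely many $w_{\mathbf k}$. Thus $Z(B)\subseteq w^\perp$ by (3).
* All $w_{\mathbf k}$ are nonnegative, and they are the same for $B$ and $-B$. So $K(-B)\subseteq\{x\cdot w\ge0\}$. Equality holds by Theorem C, since $-B$ also has closed type.

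Suppose a wall with normal $n\ge0$ crosses a segment $[p,q]$ in a cone of $\mathcal F_B$, at the point $x$. By (∗) and the second consequence, $x\cdot w=0$.

If the segment does not lie in $w^\perp$, then one endpoint lies in $K(B)\setminus Z(B)$ and the other lies outside $K(B)$. They are compatible, which contradicts Proposition 7.

So $p,q\in w^\perp$. Label them so that $p\cdot n<0$. Then $p+\operatorname{int}C^+\subseteq\operatorname{int}K(B)$, so $p$ is approachable. This contradicts Proposition 4.

Therefore $\operatorname{ScatFan}(B)=\mathcal F_B$. Together with Section 5, this proves **Theorem A**. ∎
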